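\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CL}{\mathcal L}\newcommand{\CN}{\mathcal N}\newcommand{\CO}{\mathcal O}\newcommand{\CX}{\mathcal X}
\newcommand{\fd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}\newcommand{\fq}{\mathfrak q}
\newcommand{\ord}{\operatorname{ord}_p}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}\newcommand{\ov}{\overline}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]\newtheorem{prop}[thm]{Proposition}\newtheorem{lem}[thm]{Lemma}
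\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the stability of $p$-adic valuations of Hecke L-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of W.~He's theorem on the $p$-adic valuations of critical Hecke L-values of a CM field in an $\ell$-adic anticyclotomic family, $\ell\ne p$. One Eisenstein series serves all cases, and the required density of CM points in products is proved rather than quoted. The argument needs no hypothesis at $\ell$, treats both residual root numbers, and in rank one covers all but finitely many twists.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a CM field with maximal totally real subfield $F$, let $p\neq\ell$ be primes, and let $\fl\mid\ell$ be a prime of $F$. Write $\Gamma\simeq\BZ_\ell^{[F_\fl:\BQ_\ell]}$ for the maximal $\BZ_\ell$-free quotient of the anticyclotomic Galois group of conductor $\fl^\infty$, and $\wh\Gamma$ for its group of finite order characters. Embed $\ov\BQ$ in $\BC$ and in $\BC_p$. Extending work of Hida \cite{Hi1} and Hsieh \cite{Hs1}, He \cite[Thm.~1.5]{He} found the $p$-adic valuation of the normalized critical value $L_f(0,\lambda\varepsilon)$ for a Zariski dense set of $\varepsilon\in\wh\Gamma$. This paper gives a simpler proof of his theorem.

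\subsection{Main result}
Assume throughout that $p\nmid2D_F$ and that $\Sigma$ is a $p$-ordinary CM type: the set $\Sigma_p$ of $p$-adic places induced by $\Sigma$ is disjoint from its conjugate. Fix $\vartheta=-\bar\vartheta\in K$, a unit at $p$, with $\Im\sigma(\vartheta)>0$ for $\sigma\in\Sigma$. Let $\CX$ be a $\wh\Gamma$-orbit of Hecke characters $\lambda$ of $K$ with
\[\lambda_\infty(z)=z^{k\Sigma+\kappa}\bar z^{-\kappa},\qquad \kappa\in\BZ_{\ge0}[\Sigma],\quad k\Sigma+\kappa\in\BZ_{>0}[\Sigma].\]
A base point and a basis of $\Gamma$ identify $\CX$ with the $\ell$-power torsion of a split torus over $\ov\BQ_\ell$. Zariski density refers to this torus. Put
\[\CL(\lambda)=\prod_{w\in\Sigma_p}G(\lambda_w)\cdot\frac{\pi^\kappa\,\Gamma_\Sigma(k\Sigma+\kappa)\,L_f(0,\lambda)}{\sqrt{|D_F|}\,\Im(\vartheta)^\kappa\,\Omega_\infty^{k\Sigma+2\kappa}}.\]
Here $\Omega_\infty$ is the CM period of a N\'eron differential, $\Gamma_\Sigma$ is the product of the gamma values, and the Gauss sum $G(\lambda_w)$ is Tate's local constant $\epsilon(1,\lambda_w^{-1},\psi_w)$.

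Let $\tau$ be the quadratic character of $K/F$, let $\lambda^*=\lambda|\cdot|_K^{-1/2}$, and let $\nu=\lambda^*|_{\BA_F^\times}$. The orbit is \emph{self-dual} if $\nu=\tau$. It is \emph{residually self-dual} if $\nu\equiv\tau$ on the finite ideles prime to $p$, that is, if the $p$-adic avatar of $\nu$ reduces to $\tau$. In that case, at each finite non-split place $v$ the number
\[\epsilon_v(\lambda)=\epsilon(\tfrac12,\lambda_v^*,\psi_v\circ\tr)/\lambda_v^*(2\vartheta)\]
is congruent to a sign $\bar\epsilon_v$ (Lemma \ref{dich}). The \emph{residual root number} $\prod_v\bar\epsilon_v$ divides $\CX$ into $\CX^+$ and $\CX^-$. For self-dual $\lambda$ it is the usual root number, since then $\epsilon_v(\lambda)=1$ at the split and the infinite places.

Let $\CN$ be the set of all finite non-split places $v\ne\fl$. For $v\in\CN$ the character $\lambda_v$ depends only on $\CX$. Put
\begin{equation}\label{Wv}
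W_v(\beta)=L(s,\lambda_v)\int_{F_v}(\lambda_v|\cdot|_{K_v}^s)^{-1}(\vartheta+x)\psi_v(-\beta x)\,dx\,\Big|_{s=0},\qquad
m_v^\pm=\inf_{\tau_v(\beta)=\pm1}\ord W_v(\beta).
\end{equation}
Let $\mu_v=\inf_{x\in K_v^\times}\ord(\lambda_v(x)-1)$ if $\lambda_v$ is ramified, and $\mu_v=0$ otherwise. When $\mu_v>0$, let $a_v=\ord(1+\nu(\varpi_v))$ and $u_v=\inf_{x\in\CO_{K,v}^\times}\ord(\lambda_v(x)-1)$. Set
\[\mu_0=\sum_{v\in\CN}\mu_v,\qquad \mu'=\inf_{v\in\CN}|m_v^+-m_v^-|,\qquad \eta_0=(-1)^{\#\{v\in\CN\,:\,\mu_v>0,\ a_v<u_v\}}.\]
If $\CX$ is not residually self-dual, define $\mu_p(\CX)=\mu_0$. If it is, define
\[\mu_p(\CX^{\eta_0})=\mu_0,\qquad \mu_p(\CX^{-\eta_0})=\mu_0+\mu',\]
except that an empty set is given the value $\infty$.

\begin{thm}\label{main}
Let $p\nmid2\ell D_F$ and let $\Sigma$ be $p$-ordinary.
\begin{enumerate}
\item If $\CX$ is not residually self-dual, the $\lambda\in\CX$ with $\ord\CL(\lambda)=\mu_p(\CX)$ are Zariski dense.
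\item If $\CX$ is residually self-dual and $\CX^\eta\neq\emptyset$, the $\lambda\in\CX^\eta$ with $\ord\CL(\lambda)=\mu_p(\CX^\eta)$ are Zariski dense.
\end{enumerate}
\end{thm}

\begin{remark}
These are the invariants which \cite[\S4.4]{He} defines case by case, as Lemma \ref{dich} shows. In the self-dual case $\eta_0=1$ and $\mu'=\infty$. If $a_v=u_v$ for some $v$, then $\mu'=0$. Otherwise $\mu_0+\mu'$ is the number $\min\{\mu_1,\mu_2\}$ of that paper, where $\mu_1$ accounts for the unramified $\lambda_v$ and $\mu_2$ for the ramified ones. So Theorem \ref{main} contains \cite[Thm.~1.5]{He}. That theorem treats only the sign with the smaller invariant. It also assumes that $\lambda|_{F_\fl^\times}$ is unramified, and that $\Gamma$ has rank one if $\fl$ is inert and $\CX$ is residually self-dual.
\end{remark}

A short supplement, not used for Theorem \ref{main}, gives the strong form conjectured in \cite{He}.

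\begin{thm}\label{rankone}
If $\Gamma\simeq\BZ_\ell$, the equalities of Theorem \ref{main} hold for all but finitely many $\lambda$ in $\CX$, respectively $\CX^\eta$.
\end{thm}

\subsection{Strategy of proof}
The frame is Hida's, modelled on Sinnott \cite{Si}. The L-values are sums of values of an Eisenstein series at CM points, and density of these points reduces the problem to Fourier coefficients. Four changes shorten the argument.

First, density is proved directly, by monodromy at an auxiliary split prime. This replaces Hida's theorem \cite{Hi1,Hi2}, which \cite{He} quotes.

Second, the Whittaker function at $\fl$ is the characteristic function of $1+\fl^r$. It isolates a coset of characters in $\wh\Gamma$, and Fourier inversion shows that each such coset contains a good twist. All ranks are treated together. No $U(\fl)$-eigenform, measure, Galois action on CM points or Manin--Mumford theorem is needed for Theorem \ref{main}.

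Third, we use Katz's depleted vectors at $p$ and toric vectors at all places of $\CN$, as in \cite{Hs2}. Constant terms, the Grunwald--Wang twist and the sum over the genus group then never appear.

Fourth, the valuation of the Eisenstein series is in every case the minimum of $\sum_v m_v^{s_v}$ over signs $s_v$ with a prescribed product. Tate's local functional equation, in place of theta dichotomy, identifies the signs.

Besides class field theory and Tate's thesis, we quote the standard theory of $p$-adic Hilbert modular forms and two classical theorems, of Zarhin and of Chai. They are stated in \S\ref{geom}. Chai's theorem concerns a single Hilbert modular variety; for $F=\BQ$ it only says that an ordinary Hecke orbit is infinite. No result of \cite{He} is used.

\subsection{Related works}
For self-dual characters, other methods give results for all but finitely many twists under further hypotheses: see \cite{Fi,BHKO} for $F=\BQ$, and \cite{BHTY}, which relies on \cite{He}, for general $F$. The last paper also groups the twists by their behaviour at $\fl$.

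Proving density by showing stability under Hecke correspondences is Edixhoven's method, used modulo $p$ in \cite{ER}. Closest to our Theorem \ref{dense} is Ohta's theorem \cite{Oh} for $F=\BQ$, which also rests on finiteness of the set of components in an infinite cover. The Lie algebra step follows Ribet \cite{Ri}. Lemma \ref{free} is a form of the treatment of the genus group in \cite{Hi1,CV}. The statements of Lemmas \ref{val}, \ref{fe}(1) and \ref{dich} are essentially in \cite{HKS,Hs1,Hs2,He}. The proof of Lemma \ref{val} by Fourier inversion follows Hsieh and He, and the computation at tame inert places is He's.

\subsection{Organization and notations}
Section \ref{geom} treats CM points, \S\ref{eis} the Eisenstein series, \S\ref{padic} its valuation, and \S\ref{stab} the two theorems.

Write $\CO=\CO_F$, $\fd$ for its different, and $\varpi_v$ for a uniformizer of $F_v$. The finite adeles are $\wh F$ and $\wh K$; a superscript $(p)$ omits the components at $p$. The character $\psi$ of $\BA_F/F$ has $\psi_\infty(x)=e^{2\pi i\tr x}$. Additive measures are self-dual, and $\wh\phi(y)=\int\phi(x)\psi(xy)dx$. For algebraic numbers, ``unit'' and ``integral'' are meant in $\BC_p$, the sign $\equiv$ is congruence modulo the maximal ideal, and $\sim$ is equality up to a unit. The values of $\lambda$ on $\wh K^\times$ lie in a number field, and are units on $\wh K^{(p)\times}$.

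Identify the row vector $(c,d)\in F^2$ with $c\vartheta+d\in K$. Multiplication embeds $K^\times$ in $\GL_2(F)$ by $c\vartheta+d\mapsto\mat d{c\vartheta^2}cd$. At a split place $v=w\bar w$, with $w\in\Sigma_p$ if $v\mid p$, define $\varsigma_v\in\SL_2(F_v)$ by $x\varsigma_v=(-x_{\bar w}/2\vartheta_w,\,x_w)$. Then $\varsigma_p=(\varsigma_v)_{v\mid p}$ lies in $\SL_2(\CO_p)$.

\section{Geometry of Hilbert modular varieties}\label{geom}
\subsection{Modular forms and CM points}
For $N\geq3$ prime to $p$, consider the moduli scheme of polarized abelian schemes with real multiplication by $\CO$ and symplectic level $N$ structure whose complex points are the $\BC^\Sigma/(\CO z+\CO)$. Let $X_N$ be the ordinary locus of its fibre over $\ov\BF_p$, and $I_{N,n}\to X_N$ the finite \'etale Igusa cover of level $p^n$, $n\ge1$. Both are irreducible \cite[\S4]{DR}. As $N$ varies, $\SL_2(\wh F^{(p)})$ acts on the right on these towers.

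For $g\in\SL_2(\wh F^{(p)})$, give the CM abelian variety $\BC^\Sigma/(K\cap\wh\CO^2g^{-1})$ the polarization defined by the determinant on $F^2$, the level structure $g^{-1}$, and the $\mu_{p^\infty}$-structure defined by the second row of $\varsigma_p^{-1}$. That row spans $\prod_{w\in\Sigma_p}\CO_{K,w}$, so these data reduce to a point $x(g)$ of the Igusa tower. We have $x(gg')=x(g)g'$.

As the reduction is ordinary, its $F$-linear endomorphism algebra is $K$. Thus an $\CO$-linear homomorphism from the abelian variety at $x(g)$ to that at $x(g')$ is an element $\xi\in K$, integral at $p$, such that $g^{-1}\xi g'$ has integral entries. Its degree is $\mathrm N_{K/\BQ}\xi$.

Let $\delta^\kappa$ be the Maass--Shimura operator from weight $k\Sigma$ to weight $k\Sigma+2\kappa$.

\begin{thm}[Katz]\label{katz}
Let $f(z,g)$, $g\in\SL_2(\wh F)$, be a holomorphic Hilbert modular form of weight $k\Sigma$, invariant under the $g\in\SL_2(\wh\CO)$ congruent to $1$ modulo $N$ and to $\mat1*01$ modulo $p^n$. Suppose that $f(z,1)=\sum a_\beta e^{2\pi i\tr\beta z}$, with integral $a_\beta$ in a number field. Then
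\[f^*(g)=(2\pi i/\Omega_\infty)^{k\Sigma+2\kappa}\,\delta^\kappa f(\vartheta,g\varsigma_p),\qquad g\in\SL_2(\wh F^{(p)}),\]
is algebraic and integral. Moreover $f^*(g)\equiv\bar f(x(g))$ for a regular function $\bar f$ on $I_{N,n}$ whose $q$-expansion is the reduction of a unit multiple of $\sum\beta^\kappa a_\beta q^\beta$.
\end{thm}

This is the $q$-expansion principle combined with the comparison of the complex and $p$-adic differential operators \cite[\S1.2, \S2.6]{Ka}; see \cite[\S\S2--3]{Hs2} for the setting with tame level. The unit is a power of the $p$-adic period. The periods do not depend on $g$, because the identity of $\BC^\Sigma$ induces prime-to-$p$ quasi-isogenies that respect differentials, polarizations and $\mu_{p^\infty}$-structures.

\subsection{Density of CM points}
Let $q\ne p$ be a prime. We use the following two results.

\begin{thm}[Zarhin \cite{Za}]\label{zarhin}
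For abelian varieties $A,B$ over a finitely generated field $L$ of characteristic $p$, the Galois module $V_qA$ is semisimple and $\Hom_L(A,B)\otimes\BQ_q=\Hom_{\mathrm{Gal}}(V_qA,V_qB)$.
\end{thm}

\begin{thm}[Chai {\cite[\S\S3--5]{Ch}}; cf.\ {\cite[\S9]{CO}}]\label{chai}
If $q\nmid N$, the $\SL_2(F\otimes\BQ_q)$-Hecke orbit of any point of $X_N(\ov\BF_p)$ is Zariski dense in $X_N$.
\end{thm}

Chai allows similitudes. This makes no difference, since the larger orbit lies in finitely many Hecke translates of the smaller one.

Put $T=\{a\in\wh K^{(p)\times}:a\bar a=1\}$ and $t_m=\diag(\ell^{-m},\ell^m)\in\SL_2(F_\fl)$.

\begin{thm}\label{dense}
Let $\alpha_1,\dots,\alpha_h\in\wh K^{(p)\times}$ have $\fl$-components that are distinct modulo $K^\times F_\fl^\times$, and let $g_i\in\GL_2(\wh F^{(p)})$ satisfy $\det(\alpha_ig_i)=1$. For any infinite set $\mathcal M$ of positive integers, the points
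\[x_{a,m}=\big(x(a\alpha_it_mg_i)\big)_{1\le i\le h},\qquad a\in T,\ m\in\mathcal M,\]
are Zariski dense in $I_{N,n}^h$.
\end{thm}

\begin{proof}
Since $I_{N,n}^h$ is irreducible and finite over $X_N^h$, it suffices to show that the closure $Z$ of these points in $X_N^h$ is everything.

\emph{Step 1: homomorphisms.} Suppose that for infinitely many $m$ there is a nonzero $\CO$-linear homomorphism $\xi_m$, of degree independent of $m$, from the $i$-th to the $j$-th coordinate of some $x_{a,m}$. We claim that $i=j$ and that some $\xi_m$ lies in $F$.

The matrices $t_m^{-1}\alpha_i^{-1}\xi_m\alpha_jt_m$ stay in a compact set. If $c_m\vartheta+d_m$ is the $\fl$-component of $\alpha_i^{-1}\xi_m\alpha_j$, then $d_m$ and $\ell^{-2m}c_m$ are therefore bounded. So the $\xi_m$ lie in a fixed fractional ideal. Having fixed norm, they fall into finitely many classes modulo $\CO_K^\times$, hence modulo its finite index subgroup $\CO^\times$. Within one class $|c_m|$ is constant, whereas $c_m\to0$. Thus $c_m=0$ for some $m$, which gives $i=j$ and $\xi_m\in F$.

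The claim shows that $Z$ is infinite. Otherwise one point would occur for infinitely many $m$, and its first coordinate has an endomorphism outside $F$. Let $Y$ be a component of $Z$ of maximal dimension $e>0$, and $A_1,\dots,A_h$ the abelian varieties at its geometric generic point. By finiteness of class numbers each $m$ contributes finitely many points. So every dense open subset of $Y$ contains points $x_{a,m}$ for infinitely many $m$. A homomorphism $A_i\to A_j$ specializes on such a subset, injectively and with constant degree. By the claim,
\begin{equation}\label{hom}
\Hom_\CO(A_i,A_j)\otimes\BQ=F\ \text{ if }i=j,\qquad \Hom_\CO(A_i,A_j)=0\ \text{ if }i\ne j.
\end{equation}

\emph{Step 2: monodromy.} Choose a prime $q\nmid p\ell N$ that splits completely in $K$, and a prime $\fq\mid q$ of $F$. The $\fq$-adic Tate modules $V_i$ of the $A_i$ are planes over $\BQ_q$. Descend $Y$ to a finite field, and let $\fg\subset\bigoplus\mathfrak{gl}(V_i)$ be the Lie algebra of the image of the Galois group of its function field. By \eqref{hom} and Theorem \ref{zarhin}, the $V_i$ are absolutely irreducible and pairwise non-isomorphic $\fg$-modules.

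Hence $\fg$ is reductive. Its centre acts on all $V_i$ by the same scalars, since each $\det V_i$ is the cyclotomic character. So the $V_i$ remain irreducible and non-isomorphic under the semisimple algebra $[\fg,\fg]$. The maps $[\fg,\fg]\to\mathfrak{sl}(V_i)$ are then surjective. Their kernels are distinct, because $\mathfrak{sl}_2$ has only one irreducible module of dimension two. Thus $[\fg,\fg]=\bigoplus\mathfrak{sl}(V_i)$. The geometric monodromy group of $Y$ contains all commutators, so it is open in $\SL_2(\CO_\fq)^h$.

\emph{Step 3: Hecke stability.} Let $\wt X\to X_N$ be the pro-\'etale $\SL_2(\CO_\fq)$-torsor of level $\fq^\infty$ structures, and $\wt Z$ the closure of the $x_{a,m}$ in $\wt X^h$. It maps onto $Z$, since the projection is closed. Consider the points of the scheme $\wt Z$ whose residue field has transcendence degree $e$. They lie above the generic points of the components $Y$ of dimension $e$. By Step 2 they are finite in number, and their stabilizers in $\SL_2(F_\fq)^h$ are open.

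Let $t=(q,q^{-1})\in K_\fq^\times\cap T$. The element $\mathbf t=(g_i^{-1}tg_i)_i$ sends $x_{a,m}$ to $x_{ta,m}$, so it permutes this finite set. The stabilizer of a point $y$ of the set therefore contains an open subgroup and a positive power of $\mathbf t$. Conjugation by powers of the latter shows that it contains, in each factor, both root groups of the split torus through $g_i^{-1}tg_i$. Hence it is all of $\SL_2(F_\fq)^h$.

So the closure of $y$ is the full inverse image of the component $Y$ below it, and $Y$ is stable under the $\fq$-adic Hecke correspondences in each coordinate separately. This holds for every such $Y$ and every $\fq\mid q$. Thus $Y$ contains a product of $h$ Hecke orbits, and $Y=X_N^h$ by Theorem \ref{chai}.
\end{proof}

\section{Construction of the Eisenstein series}\label{eis}
Fix $\lambda\in\CX$. In this section $k\ge1$; the other case is reduced to this one in \S\ref{red}.

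\subsection{The class group and its characters}
Let $U=\prod_{v\ne\fl}U_v$, where $U_v=K_v^\times$ if $v$ ramifies in $K$ and $U_v=\CO_{K,v}^\times$ otherwise. The group $C=\wh K^\times/K^\times\wh F^\times U$ is profinite, and $K_\fl^\times/F_\fl^\times\to C$ is a local isomorphism. The torsion subgroup $\Delta$ of $C$ is finite, and $C/\Delta=\Gamma$.

\begin{lem}\label{free}
If $\alpha\in\wh K^\times$ represents a nontrivial element of $\Delta$, then $\alpha_\fl\notin K^\times F_\fl^\times$. A uniformizer at a split prime $w\nmid\fl$ has nontrivial image in $\Gamma$.
\end{lem}
\begin{proof}
The group $\wh K^{(\fl)\times}/\wh F^{(\fl)\times}U$ is free abelian on the split places $v\neq\fl$. It injects into $C$, because $K^\times\cap F_\fl^\times=F^\times$. So its image meets $\Delta$ trivially.
\end{proof}

Fix $r\ge1$ such that $\lambda$ and $\tau$ are trivial on $1+\fl^r\subset F_\fl^\times$. For $b\in F_\fl^\times$ put
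\[U_b=\{c\vartheta+d\in K_\fl:\ d\in1+\fl^r,\ bc\in\fl^{-r}\fd^{-1}\},\qquad\psi_b(c\vartheta+d)=\psi_\fl(bc).\]
We always take $|b|$ large. Then $U_b$ is a group, $\lambda$ is trivial on it, and $\psi_b$ is a nontrivial character of it. Also $U_b/(1+\fl^r)$ injects into $\Gamma$, and $K^\times\cap\wh F^\times UU_b=F^\times$ because $K^\times/F^\times$ is discrete in $\wh K^\times/\wh F^\times$. The set
\[\wh\Gamma_b=\{\varepsilon\in\wh\Gamma:\ \varepsilon|_{U_b}=\psi_b\}\]
is a coset of the dual of the finite $\ell$-group $\Gamma/U_b$. For $\varepsilon\in\wh\Gamma_b$, the character $\lambda\varepsilon$ is ramified at every prime above $\fl$.

\subsection{Test vector}
For a Schwartz function $\Phi$ on $F_v^2=K_v$, put $\wt\Phi(c,y)=\int\Phi(c,x)\psi_v(-xy)dx$. Let $S$ be the finite set of split places $v\ne\fl$ at which $2p\fd$ or $\vartheta$ is not a unit or $\lambda$ is ramified. Choose $\Phi_v$ as follows.
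\begin{itemize}
\item[$(T_1)$] For split $v\notin S\cup\{\fl\}$, let $\Phi_v$ be the characteristic function of $\CO_v^2=\CO_{K,v}$.
\item[$(T_2)$] For $v=w\bar w\in S$, let $\wt\Phi_v=\phi_1\otimes\phi_2$, with $\phi_1=\lambda_{\bar w}^{-1}\mathbf 1_{\CO_v^\times}$ and $\phi_2=\lambda_w\mathbf 1_{\CO_v^\times}$. Thus $\Phi_v=\phi_1\otimes\wh\phi_2$.
\item[$(T_3)$] For $v\in\CN$, let $\Phi^0=\mathbf 1_{\CO_{K,v}}$ if $\lambda_v$ is unramified, and $\Phi^0=\lambda_v^{-1}\mathbf 1_{\CO_{K,v}^\times}$ otherwise. Let $\Phi_v=\Phi^0$ if $v$ is inert. If $v$ ramifies, let $\Phi_v(x)=\Phi^0(x)+\lambda_v(\Pi)|\Pi|^s\Phi^0(\Pi x)$, for a uniformizer $\Pi$ of $K_v$.
\item[$(T_4)$] Let $\wt\Phi_\fl$ be the characteristic function of $(1+\fl^r)\times(1+\fl^r)$.
\end{itemize}
Give multiplicative volume one to $\CO_v^\times$ for $v\ne\fl$, and to $1+\fl^r$. Put
\[\varphi_v(x)=\int_{F_v^\times}\Phi_v(tx)\lambda_v(t)|t|_{F_v}^{2s}\,d^\times t,\qquad\varphi=\prod_v\varphi_v.\]
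For $v\in\CN$ this is Tate's integral of $\Phi^0(\cdot\,x)$ over $K_v^\times$, so
\begin{equation}\label{toric}
\varphi_v(x)=L(s,\lambda_v)\,\lambda_v(x)^{-1}|x|_{K_v}^{-s}.
\end{equation}
For $g\in\GL_2(\wh F)$ with $\det g_p=1$, define by analytic continuation
\[E(z,g)=\frac{\Gamma_\Sigma(k\Sigma)}{(-2\pi i)^{k\Sigma}}\sum_{(c:d)\in\mathbb P^1(F)}\frac{\varphi((c,d)g)\,\Im(z)^{s\Sigma}}{(cz+d)^{k\Sigma}\,|cz+d|^{2s\Sigma}}\,\Big|_{s=0}.\]
Its local Fourier coefficients, for $\beta\in F_v^\times$, are
\begin{equation}\label{whit}
W_v(\beta)=\int_{F_v}\varphi_v(1,x)\psi_v(-\beta x)\,dx\,\Big|_{s=0}=\int_{F_v^\times}\wt\Phi_v(t,\beta/t)\,\nu(t)\,d^\times t.
\end{equation}
The last integral is a finite sum, and all its values, for all $v$, lie in one number field. Hence the infima of valuations below are attained. By \eqref{toric}, the notation agrees with \eqref{Wv}. In the cases $(T_1)$, $(T_2)$ and $(T_4)$, the function $W_v(\beta)$ is respectively
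\begin{equation}\label{easy}
\sum_{j=0}^{v(\beta)}\nu(\varpi_v)^j,\qquad\lambda_w(\beta)\mathbf 1_{\CO_v^\times}(\beta),\qquad\mathbf 1_{1+\fl^r}(\beta).
\end{equation}
The first formula also holds at almost all inert places.

\begin{prop}\label{four}
For $y\in\wh F^{(p)\times}$, the function $E(z,g\diag(y,1))$ of $z$ and $g\in\SL_2(\wh F)$ is a holomorphic form of weight $k\Sigma$, with a level as in Theorem \ref{katz}, and
\[E(z,\diag(y,1))=\nu(y)^{-1}\sum_{\beta\gg0}\beta^{(k-1)\Sigma}\prod_vW_v(\beta y_v)\,e^{2\pi i\tr\beta z}.\]
\end{prop}
\begin{proof}
For $v\mid p$, the function $\wt\Phi_v$ vanishes on both axes. So the term $(0:1)$ vanishes identically in $s$, and so does the term $\beta=0$ in the Poisson summation over the points $(1:x)$. For $\beta\ne0$ the finite places give $\nu(y)^{-1}\prod W_v(\beta y_v)$ at $s=0$. Each real place gives Hecke's integral $\int(z+x)^{-k}|z+x|^{-2s}e^{-2\pi i\beta x}dx$. It is entire in $s$ and decays exponentially in $\beta$. At $s=0$ it equals $(-2\pi i)^k\Gamma(k)^{-1}\beta^{k-1}e^{2\pi i\beta z}$ for $\beta>0$, and $0$ for $\beta<0$. This proves the expansion.

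The series has weight $k\Sigma$ under $\SL_2(F)$, so strong approximation gives regularity at $s=0$ and holomorphy for all $g$. Like every Eisenstein series, it has moderate growth at the cusps. The level at $p$ is as stated because $\Phi_v(c,d)$ is supported on $c\in\CO_v^\times$ and is $\CO_v$-periodic in $d$.
\end{proof}

\subsection{Explicit formula}
Let $\varsigma(b)\in\GL_2(\wh F)$ have component $\varsigma_v$ at $v\in S$, component $\mat0{-b}10$ at $\fl$, and component $1$ elsewhere. For $a\in\wh K^{(p)\times}$ and $\chi\in\CX$, put
\[P_b(a)=\lambda(a)\,(2\pi i/\Omega_\infty)^{k\Sigma+2\kappa}\,\delta^\kappa E(\vartheta,a\varsigma(b)),\qquad e(\chi)=\prod_{v\in S}L(0,\chi_{\bar w})^{-1}L(1,\chi_w^{-1})^{-1}.\]

\begin{prop}\label{period}
The function $P_b$ descends to $C$ and transforms under $U_b$ by $\psi_b^{-1}$. For $\varepsilon\in\wh\Gamma_b$,
\[\sum_{a\in C/U_b}\varepsilon(a)P_b(a)\sim e(\lambda\varepsilon)\,\CL(\lambda\varepsilon).\]
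\end{prop}
\begin{proof}
The operator $\delta^\kappa$ multiplies the term $(c:d)$ by
\[\frac{\Gamma_\Sigma((k+s)\Sigma+\kappa)}{\Gamma_\Sigma((k+s)\Sigma)}\,(-4\pi\Im z)^{-\kappa}\Big(\frac{c\bar z+d}{cz+d}\Big)^\kappa.\]
Setting $z=\vartheta$ and regarding $x=c\vartheta+d$ as a finite idele, we get
\[P_b(a)=\pm\frac{\pi^\kappa\Gamma_\Sigma(k\Sigma+\kappa)}{\Im(\vartheta)^\kappa\Omega_\infty^{k\Sigma+2\kappa}}\sum_{x\in K^\times/F^\times}\varphi(xa\varsigma(b))\,\lambda(xa)|xa|_K^s\,\Big|_{s=0}.\]
The summand, as a function of $xa$, is invariant under $\wh F^\times U$. Fourier inversion in $(T_4)$ gives
\begin{equation}\label{atl}
\Phi_\fl(x\varsigma(b))=\operatorname{vol}(\fl^r)\,\psi_b(x)^{-1}\mathbf 1_{U_b}(x).
\end{equation}
The first assertion follows.

The sum over $a$ and $x$ unfolds to a sum over $\wh K^\times/\wh F^\times UU_b$, which is an Euler product. Put $\chi=\lambda\varepsilon|\cdot|_K^s$. The factor at $\fl$ is the unit $\operatorname{vol}(\fl^r)$, and $L(0,\chi_\fl)=1$. In the cases $(T_1)$ and $(T_3)$ the factor is $L(0,\chi_v)$. At $v\in S$, Tate's local functional equation evaluates it as
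\[\int_{K_v^\times}\phi_1(-x_{\bar w}/2\vartheta_w)\,\wh\phi_2(x_w)\chi(x)\,d^\times x=\chi_{\bar w}(-2\vartheta_w)\,\epsilon(1,\chi_w^{-1},\psi_w)\frac{L(0,\chi_w)}{L(1,\chi_w^{-1})}.\]
At $s=0$ the first factor is a unit. The second is $G(\chi_w)$ if $v\mid p$, and a unit otherwise.
\end{proof}

\begin{remark}\label{euler}
Each nontrivial factor of $e(\lambda\varepsilon)$ has the form $1-c\,\varepsilon(\gamma)$, where $1\ne\gamma\in\Gamma$ by Lemma \ref{free}. The constant $c$ is integral. Indeed, for $v\mid p$ the infinity type shows that $\ord c$ is $\sum\kappa_\sigma$ or $\sum(k+\kappa_\sigma-1)$, summed over the $\sigma$ that induce $w$. Roots of unity of $\ell$-power order have distinct residues, so the factor is a unit once $\varepsilon(\gamma)$ has large order.
\end{remark}

\section{$p$-adic properties of the Fourier coefficients}\label{padic}
\subsection{Preliminaries}
Let $v$ be a finite non-split place. For a character $\chi$ of $K_v^\times$, put
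\[A(\beta,\chi)=\int_{F_v}\chi^{-1}(\vartheta+x)\psi_v(-\beta x)\,dx,\qquad W(\beta,\chi)=L(0,\chi)A(\beta,\chi).\]
The integral is taken over any large ball. It stabilizes, locally uniformly in $\beta\neq0$, because $\chi(\vartheta+x)=\chi(x)$ for large $x$. For unramified $\chi$ it is a Laurent polynomial in $\chi(\Pi)$, where $\Pi$ is a uniformizer of $K_v$. This polynomial has integral coefficients and vanishes at $1$, so $W(\beta,\chi)$ is also a Laurent polynomial with integral coefficients. We have $W_v(\beta)=W(\beta,\lambda_v)$ for $v\in\CN$.

\begin{lem}\label{val}
For $v\in\CN$ we have $\min(m_v^+,m_v^-)=\mu_v$.
\end{lem}
\begin{proof}
Let $\chi$ take unit values and put $h(x)=\chi^{-1}(\vartheta+x)$. Subtracting a constant from $h$ does not change $A$. Conversely, Fourier inversion for the restriction of $h$ to a large ball gives
\[h(x)-h(x')=\int A(\beta,\chi)\big(\psi_v(\beta x)-\psi_v(\beta x')\big)d\beta,\]
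with an integrand of compact support in $F_v^\times$. Since $v\nmid p$, it follows that
\[\inf_\beta\ord A(\beta,\chi)=\inf_{x,x'}\ord(h(x)-h(x'))=\inf_{x\in K_v^\times}\ord(\chi(x)-1).\]
The last equality holds because the ratios $h(x)/h(x')$ generate $\chi(K_v^\times)$. This settles the ramified case. For unramified $\chi\neq1$ it shows that $\inf_\beta\ord W(\beta,\chi)=0$. The case $\chi=1$ follows by congruence with the case $\chi(\Pi)=1+p$.
\end{proof}

\subsection{Local functional equation}
Put $\chi^\vee(x)=\chi(\bar x)^{-1}|x|_{K_v}$. Define $\nu$ and $\epsilon_v$ for $\chi$ as for $\lambda_v$. Then $\chi^\vee(x)=\chi(x)\nu(x\bar x)^{-1}$, and passing to $\chi^\vee$ inverts $\nu$.

\begin{lem}\label{fe}
\begin{enumerate}
\item $W(\beta,\chi)=\epsilon_v(\chi)\,\nu(\beta)\,W(\beta,\chi^\vee)$.
\item If $\fl$ is non-split and $\varepsilon\in\wh\Gamma_b$, then $\epsilon_\fl(\lambda\varepsilon)=\nu(b)^{-1}$.
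\end{enumerate}
\end{lem}
\begin{proof}
For $x=(c,d)$ define
\[\Phi^\vee(x)=\iint\Phi(c',x')\psi_v(c'd-cx')\,dc'dx'=|2\vartheta|_{K_v}^{-1/2}\,\wh\Phi(\bar x/2\vartheta),\]
where $\wh\Phi$ is the Fourier transform on $K_v$ for $\psi_v\circ\tr$. This operation exchanges the two variables of $\wt\Phi$. With $Z(\Phi,\chi)=\int_{K_v^\times}\Phi\chi\,d^\times x$, Tate's functional equation reads
\begin{equation}\label{tate}
Z(\Phi^\vee,\chi^\vee)/L(0,\chi^\vee)=\epsilon_v(\chi)\,Z(\Phi,\chi)/L(0,\chi).
\end{equation}
(1) By continuity in unramified twists, we may assume both L-factors are finite. Let $\wt\Phi$ have compact support in $F_v^\times\times F_v^\times$. Express $\Phi(c,d)$ through $\wt\Phi$ and substitute $d=-cx$. Up to a common constant, this gives
\[Z(\Phi,\chi)=\iint\wt\Phi(c,y)\,\nu(-c)A(cy,\chi^\vee)\,dc\,dy,\qquad Z(\Phi^\vee,\chi^\vee)=\iint\wt\Phi(c,y)\,\nu(-y)^{-1}A(cy,\chi)\,dc\,dy.\]
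As $\wt\Phi$ is arbitrary, (1) follows from \eqref{tate}.

(2) Take $\chi=(\lambda\varepsilon)_\fl$ and $\Phi(x)=\Phi_\fl(x\varsigma(b))$. Since $\Phi_\fl^\vee=\Phi_\fl$ and $\det\varsigma(b)=b$, we have $\Phi^\vee(x)=|b|_{F_\fl}^{-1}\Phi(x/b)$. Hence $Z(\Phi^\vee,\chi^\vee)=\nu(b)^{-1}Z(\Phi,\chi^\vee)$. Both $\chi$ and $\chi^\vee$ restrict to $\psi_b$ on $U_b$, so $Z(\Phi,\chi^\vee)=Z(\Phi,\chi)\neq0$ by \eqref{atl}. Now apply \eqref{tate}.
\end{proof}

\subsection{Dichotomy modulo $p$}
\begin{lem}\label{dich}
Let $v\in\CN$.
\begin{enumerate}
\item If $v$ is inert and $\lambda_v$ is unramified, then $|m_v^+-m_v^-|=\ord(1+\nu(\varpi_v))$.
\item Suppose $\CX$ is residually self-dual. Then $\epsilon_v(\lambda)$ is congruent to a sign $\bar\epsilon_v$. The difference $m_v^{-\bar\epsilon_v}-m_v^{\bar\epsilon_v}$ is positive if $\mu_v=0$. If $\mu_v>0$, it is positive, zero or negative according as $a_v-u_v$ is. It is infinite if $\CX$ is self-dual.
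\end{enumerate}
\end{lem}
\begin{proof}
Write $\chi=\lambda_v$. First let $v$ be inert, with residue cardinality $q$, and write $\CO_{K,v}=\CO_v[\theta]$ with $\theta=c_0\vartheta+d_0$. A linear substitution gives
\[A(\beta,\chi)=\rho(\beta)\,\nu(c_0)\,A',\qquad A'=\int\chi^{-1}(\theta+x)\psi'(x)\,d'x.\]
Here $\psi'(x)=\psi_v(-\beta x/c_0)$, the measure $d'x$ gives $\CO_v$ volume one, and $\rho(\beta)$ is a unit independent of $\chi$. Let $\varpi_v^{-n}\CO_v$ be the largest fractional ideal on which $\psi'$ is trivial. The two values of $\tau_v(\beta)$ correspond to the two parities of $n$. Put $t=\nu(\varpi_v)=q\chi(\varpi_v)$. If $\chi$ is trivial on $\CO_v^\times(1+\varpi_v\CO_{K,v})$, summation over the sets $v(x)=-j$ gives
\begin{equation}\label{tame}
A'=(1-t/q)\sum_{j=0}^nt^j+\int_{\CO_v}\big(\chi^{-1}(\theta+x)-1\big)\psi'(x)\,d'x.
\end{equation}
For unramified $\chi$ we get $W_v(\beta)\sim\sum_{j=0}^nt^j$, which proves (1).

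In (2) we have $\chi^\vee\equiv\chi$, so $W(\beta,\chi^\vee)\equiv W(\beta,\chi)$. Lemma \ref{fe} then gives
\[W_v(\beta)\big(1-\epsilon_v(\lambda)\tau_v(\beta)\big)\equiv0,\]
with equality in the self-dual case. Together with Lemma \ref{val}, this settles the case $\mu_v=0$ and the last assertion.

Let $\mu_v>0$. Then $\chi\equiv1$, so $\tau_v\equiv|\cdot|_v^{-1}$. As $p$ is odd, $v$ is inert and $p\mid q+1$. On units $\chi$ has $p$-power order, so \eqref{tame} applies and $u_v\le1/(p-1)<1$. The elements $1$ and $\theta+x$ represent $\BF_{q^2}^\times/\BF_q^\times$, on which $\chi$ is nontrivial. So the integral in \eqref{tame} equals $-(q+1)/q$ for $n\ge0$, which is divisible by $p$. There are three ranges.
\begin{itemize}
\item For $n<-1$ we have $A'=0$.
\item For $n=-1$ the least value of $\ord A'$ is $u_v$, by Fourier inversion on $\BF_q$.
\item For $n\ge0$ we have $A'\equiv(1+t)\sum_{j=0}^nt^j\pmod p$. So $\min(\ord A',1)\ge\min(a_v,1)$, with equality for $n=0$, and $\ord A'\ge\min(2a_v,1)$ for odd $n$.
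\end{itemize}
Since $a_v>0$, the minimum $\min(a_v,u_v)$ is attained by an odd $n$ exactly when $u_v\le a_v$, and by an even $n$ exactly when $a_v\le u_v$.

It remains to identify the parity. For $n=-1$ the value $A'$ depends only on $\chi|_{\CO_{K,v}^\times}$, so it is the same for $\chi$ and $\chi^\vee$. Choose such a $\beta$ with $A'\ne0$. Lemma \ref{fe} gives $\epsilon_v(\lambda)\nu(\beta)=\nu(c_0)^2\equiv1$. Thus $\epsilon_v(\lambda)\equiv\tau_v(\beta)$ for odd $n$.
\end{proof}
The argument is local, so it also shows that $\epsilon_\fl(\lambda)\equiv\pm1$ when $\fl$ is non-split.

\subsection{Valuation of the Eisenstein series}
For $b\in F_\fl^\times$ define
\[\mu(b)=\min\Big\{\sum_{v\in\CN}m_v^{s_v}:\ s_v=\pm1,\ s_v=1\text{ for almost all }v,\ \prod_vs_v=\tau_\fl(b)\Big\}.\]

\begin{prop}\label{glob}
\begin{enumerate}
\item The least valuation of a Fourier coefficient of $E(z,\diag(b\alpha\bar\alpha,1))$, as $\alpha$ runs over $\wh K^{(p)\times}$, is $\mu(b)$.
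\item If $\CX$ is not residually self-dual, then $\mu(b)=\mu_p(\CX)$.
\item If it is, and $|b|$ is large, put $\eta=\tau_\fl(b)\prod_{v\in\CN}\bar\epsilon_v$. Then $\lambda\wh\Gamma_b\subset\CX^\eta$ and $\mu(b)=\mu_p(\CX^\eta)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $y=\beta b\alpha\bar\alpha\in\wh F^\times$. If the coefficient of index $\beta$ is nonzero, then $\beta\gg0$, $\beta$ is a unit at $p$, and $y_\fl\in1+\fl^r$. Hence $\prod_{v\in\CN}\tau_v(y_v)=\tau(y)=\tau_\fl(b)$, and the valuation is at least $\mu(b)$ by \eqref{easy}.

Conversely, choose $y\in\wh F^\times$ with $y_v=1$ outside $\CN$, with $\tau(y)=\tau_\fl(b)$ and with $\sum_{v\in\CN}\ord W_v(y_v)=\mu(b)$. By class field theory $y=\beta b\alpha\bar\alpha$, with $\beta\gg0$ and $\alpha\in\wh K^\times$. After multiplying $\alpha$ by an element of $K^\times$, we may assume it is a unit at $p$. Deleting $\alpha_p$ then changes $\prod W_v(y_v)$ only by a unit.

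(2) Choosing at each $v$ a sign with the smaller $m_v^{s_v}$ gives the sum $\mu_0$, by Lemma \ref{val}. To reverse the product, it is best to change exactly one sign, and the least resulting sum is $\mu_0+\mu'$. Suppose $\mu'>0$. By Lemma \ref{dich}(1), $\nu(\varpi_v)\equiv-1$ for almost all inert $v$. By Chebotarev's theorem, the reduction of the $p$-adic avatar of $\nu$ is $-1$ wherever $\tau=-1$, so it equals $\tau$. Hence $\mu'=0$ in case (2).

(3) The inclusion follows from Lemma \ref{fe}(2). By Lemma \ref{dich}(2), there is a minimizing choice of signs with product $\eta_0\prod_{v\in\CN}\bar\epsilon_v$. So $\mu(b)=\mu_0$ if $\eta=\eta_0$, and $\mu(b)=\mu_0+\mu'$ otherwise.
\end{proof}

\section{$p$-stability of Hecke L-values}\label{stab}
\subsection{Reduction}\label{red}
If $k\le0$, replace $\lambda$ by $\lambda^\vee$. Its parameters are $2-k$ and $\kappa+(k-1)\Sigma$, and $(\lambda\varepsilon)^\vee=\lambda^\vee\varepsilon$. The weight $k\Sigma+2\kappa$ does not change. In terms of the complete L-function,
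\[\CL(\lambda)\sim(\pi/\Omega_\infty)^{k\Sigma+2\kappa}L(0,\lambda)\prod_{w\in\Sigma_p}G(\lambda_w).\]
We have $G(\lambda_w)=\pm\epsilon(0,\lambda_w)^{-1}$ and $G(\lambda_w^\vee)=\epsilon(0,\lambda_{\bar w})$, and the local constants away from $p$ are units. So the functional equation gives $\CL(\lambda)\sim\CL(\lambda^\vee)$.

By Lemma \ref{fe}(1) the $m_v^\pm$ are unchanged, and hence so are $\mu_0$ and $\mu'$. Applying that lemma twice gives $\epsilon_v(\lambda^\vee)=\epsilon_v(\lambda)^{-1}$. In the residually self-dual case, the residual root number and the $a_v,u_v$ are thus unchanged as well. We may therefore assume $k\ge1$.

\subsection{Every coset contains a good twist}
\begin{prop}\label{cell}
Fix $r$ and $b_0\in F_\fl^\times$, and let $b=b_0\ell^{-2m}$. For all large $m$,
\[\min_{\varepsilon\in\wh\Gamma_b}\ord\big(e(\lambda\varepsilon)\CL(\lambda\varepsilon)\big)=\mu(b_0).\]
\end{prop}
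\begin{proof}
For $\alpha\in\wh K^{(p)\times}$ put $h_\alpha=\diag(b_0\alpha\bar\alpha,1)$, $f_\alpha(z,g)=E(z,gh_\alpha)$ and $g_\alpha=\varsigma(b_0)^{(p)}h_\alpha^{-1}$. We have $\varsigma(b)=\ell^{-m}t_m\varsigma(b_0)$, with the scalar placed at $\fl$. Hence
\begin{equation}\label{values}
P_b(a\alpha)=\lambda(a\alpha)\,\lambda_\fl(\ell)^m\,f_\alpha^*(a\alpha t_mg_\alpha)\qquad(a\in T).
\end{equation}
If $\mu(b_0)=\infty$, every $f_\alpha$ vanishes and Proposition \ref{period} finishes the proof. Otherwise divide $E$, and with it $f_\alpha$ and $P_b$, by an algebraic number of valuation $\mu(b_0)$. By Proposition \ref{glob}(1) and Theorem \ref{katz}, the function $P_b$ is now integral. This gives the lower bound.

Some $f_{\alpha_1}$ has a unit Fourier coefficient. Its index is a unit at $p$, so $\bar f_{\alpha_1}$ is not constant. Let $\alpha_1,\dots,\alpha_h\in\wh K^{(p)\times}$ represent the coset $\alpha_1\Delta$ in $C$. By Lemma \ref{free} they satisfy the hypothesis of Theorem \ref{dense}.

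Suppose the minimum exceeds $\mu(b_0)$ for infinitely many $m$. For these $m$,
\[\sum_{a\in\Gamma/U_b}\varepsilon(a)\sum_{\delta\in\Delta}P_b(a\delta)\equiv0\qquad\text{for all }\varepsilon\in\wh\Gamma_b.\]
The order of $\Gamma/U_b$ is prime to $p$, so Fourier inversion gives $\sum_\delta P_b(a\delta)\equiv0$ for all $a\in C$. By \eqref{values}, the function $\sum_i\lambda(\alpha_i)\bar f_{\alpha_i}(x_i)$ on $I_{N,n}^h$, for a common level, vanishes at all the points $x_{a,m}$. By Theorem \ref{dense} it is zero. Varying $x_1$ alone shows that $\bar f_{\alpha_1}$ is constant, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $R$ be a nonzero Laurent polynomial on the torus. We must find a twist with the asserted sign and valuation at which $R$ does not vanish.

After division by a monomial, $R(\varepsilon)=1+\sum_jc_j\varepsilon(\gamma_j)$ with $1\neq\gamma_j\in\Gamma$. The $c_j$ lie in a finite extension $M$ of $\BQ_\ell(\mu_{2\ell})$. A root of unity of $\ell$-power order outside $M$ has trace zero to $M$. So $R(\varepsilon)\ne0$ once all $\varepsilon(\gamma_j)$ have large order. With Remark \ref{euler}, this gives a finite set $\mathcal G\subset\Gamma\setminus\{1\}$ with the following property: if $\varepsilon(\gamma)\ne1$ for all $\gamma\in\mathcal G$, then $R(\varepsilon)\ne0$ and $e(\lambda\varepsilon)$ is a unit. Replacing each $\gamma$ by a power, we may write it as the image of $\exp(c_\gamma\vartheta)$ with $c_\gamma\in F_\fl^\times$.

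Choose $b_0\in F_\fl^\times$ with $\tr_{F_\fl/\BQ_\ell}(b_0c_\gamma)\ne0$ for all $\gamma\in\mathcal G$. In case (2), require also that $\tau_\fl(b_0)\prod_{v\in\CN}\bar\epsilon_v=\eta$. This is possible because the latter condition defines a nonempty open set; for split $\fl$ it holds automatically, as $\CX^\eta\ne\emptyset$. Next choose $j$ with $\psi_\fl(\ell^{-j}b_0c_\gamma)\ne1$ for all $\gamma$. Finally choose $r$ so large that all $\ell^{-j}b_0c_\gamma$ lie in $\fl^{-r}\fd^{-1}$.

Let $b=b_0\ell^{-2m}$ with $m$ large. Then $\exp(\ell^{2m-j}c_\gamma\vartheta)=1+\ell^{2m-j}c_\gamma\vartheta+O(\ell^{4m})$ lies in $U_b$, and every $\varepsilon\in\wh\Gamma_b$ satisfies
\[\varepsilon(\gamma)^{\ell^{2m-j}}=\psi_\fl(\ell^{-j}b_0c_\gamma)\ne1.\]
So on all of $\wh\Gamma_b$ the polynomial $R$ is nonzero and $e(\lambda\varepsilon)$ is a unit. Proposition \ref{cell} gives $\varepsilon\in\wh\Gamma_b$ with $\ord\CL(\lambda\varepsilon)=\mu(b_0)=\mu(b)$. By Proposition \ref{glob}, this twist has the asserted sign and valuation.\qed

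\subsection{Proof of Theorem \ref{rankone}}
Now $F_\fl=\BQ_\ell$. The set $\wh\Gamma_b$ depends only on $b$ modulo $1+\ell^r\BZ_\ell$, and it is a single orbit of $1+\ell^r\BZ_\ell$ acting by exponentiation. For each $r$, the sets $\wh\Gamma_b$ in finitely many progressions $b=b_0\ell^{-2m}$ cover all but finitely many characters. Also $e(\lambda\varepsilon)$ is a unit for all but finitely many $\varepsilon$.

Call $\varepsilon$ good if $\CL(\lambda\varepsilon)$ has the asserted valuation. It suffices to find a power $q>1$ of $p$ such that, with finitely many exceptions, $\varepsilon^q$ is good whenever $\varepsilon$ is. Indeed, we then take $r$ so large that $1+\ell^r\BZ_\ell$ lies in the closure of the powers of $q$, and apply Proposition \ref{cell}.

To find $q$, fix any one value of $r$. It is enough to treat one progression with $\mu(b_0)<\infty$, since $q$ may be replaced by a power. Normalize $E$ as in Proposition \ref{cell}. The image of $T$ in $C$ contains all squares, so it has finite index. Hence \eqref{values} expresses $P_b$, for all $m$, through finitely many functions $\bar f_\alpha$ on one $I_{N,n}$.

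Choose an even power $q$ of $p$ with $\sqrt q\equiv1\pmod{N\ell^r}$, such that these functions, the point $x(1)\in I_{N,n}$ and the residues of $\lambda(\wh K^{(p)\times})$ are defined over $\BF_q$. Let $\pi_q\in K$ be the Frobenius endomorphism at $x(1)$, and $a_0\in T$ the image of $\sqrt q/\pi_q$. Frobenius acts on the prime-to-$p$ Tate module by $\pi_q$, and the scalar $\sqrt q$ acts trivially at level $N$. So Frobenius sends $x(g)$ to $x(a_0g)$ in $I_{N,n}$. By \eqref{values}, $P_b(a)^q\equiv\lambda(a_0)^{-1}P_b(aa_0)$ for all $a\in C$. For $\varepsilon\in\wh\Gamma_b$ we have $\varepsilon^q\in\wh\Gamma_b$, and
\[\Big(\sum_a\varepsilon(a)P_b(a)\Big)^q\equiv(\lambda\varepsilon^q)(a_0)^{-1}\sum_a\varepsilon^q(a)P_b(a).\]
By Proposition \ref{period}, this is the required property of $q$.\qed

\end{document}
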